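\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newenvironment{pf}{\begin{description}\item[Proof]}{\qed\end{description}}

\title{\textsc{Milnor Fiber Consistency via Curve Selection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Let $f:(\bC^{n+1},0)\to(\bC,0)$ be a non-constant holomorphic germ. Inside a
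small ball, its fibers over small nonzero values form the {\bf Milnor
fibration} \cite{Mil,Le}. A standard way to study these fibers is to deform $f$
until its singularity breaks into simpler ones. For this to work, the
deformation must leave the smooth fiber in the ball unchanged.

This is automatic when the singularity is isolated, but not in general.
Suitable deformations of non-isolated singularities were found by Siersma
\cite{Sie}, and the underlying theory was developed by Pellikaan \cite{Pel} and
Fern\'andez de Bobadilla \cite{Bob}. Hof \cite{Hof} obtained a much more
general criterion in terms of {\bf flatness}. Criteria of another kind, given
by inequalities and integral closures, have since appeared in \cite{JST,CJT}.
Our purpose is to give simpler proofs of Hof's two main theorems.

Consider a holomorphic function $F(x,t)$, where $t\in\bC^u$ is a parameter and
$u\ge0$. Put $\pi(x,t)=t$ and $\Phi=F\times\pi$. The partial derivatives of $F$
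with respect to $x$ generate an ideal sheaf $J$, which defines the possibly
non-reduced {\bf critical locus} $\Sigma$. The {\bf normal cone} to $\Sigma$ is
the analytic spectrum of $\bigoplus_{k\ge0}J^k/J^{k+1}$. Its {\bf non-flat
locus} $N\subseteq\Sigma$ is the image of the set of points where the cone is
not flat over $\bC^u$.

\begin{thm}[{\cite[Theorem 1.1]{Hof}}]\label{thm:strat}
Let $X'$ be a complex manifold and $X$ an open subset of $X'\times\bC^u$. Let
$F:X\to\bC$ be holomorphic and non-constant on every connected component of
every fiber of $\pi$. Then $X$ has a complex-analytic Whitney stratification
whose open stratum is $X\setminus\Sigma$, in which $N$ is a union of strata,
and in which every stratum outside $N$ satisfies the Thom $(a_\Phi)$ condition
with respect to $X\setminus\Sigma$.
\end{thm}

For the second theorem, let $B_\varepsilon\subset\bC^{n+1}$,
$D_\delta\subset\bC$ and $B_\gamma\subset\bC^u$ denote open balls about the
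origin, and let $S_\varepsilon$ be the boundary of $B_\varepsilon$.

\begin{thm}[{\cite[Theorem 1.2]{Hof}}]\label{thm:fibr}
Let $F:(\bC^{n+1}\times\bC^u,0)\to(\bC,0)$ be a holomorphic germ with
$f=F(\cdot,0)$ non-constant. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item For every critical point $a\ne0$ of $f$ near the origin, $\Sigma$ is flat
over $\bC^u$ at $(a,0)$, and there is a holomorphic vector field germ $V$ at
$a$ with $Vf\equiv0$ and $V(a)$ not tangent to $S_{|a|}$.
\item For every $a\ne0$ near the origin, $(a,0)\notin N$.
\end{enumerate}
Let $\varepsilon>0$ be sufficiently small, and then let $\delta,\gamma>0$ be
sufficiently small. Put
$\Delta=\Phi(\Sigma\cap(B_\varepsilon\times B_\gamma))$ and
$\Omega=(D_\delta\times B_\gamma)\setminus\bar\Delta$. Then
\[
\Phi:(B_\varepsilon\times B_\gamma)\cap\Phi^{-1}(\Omega)\to\Omega
\]
is a smooth locally trivial fibration.
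\end{thm}

Both theorems concern limits of tangent hyperplanes to the fibers, and we need
two facts about such limits. First, flatness ensures that varying the parameter
creates no new limits (Lemma~\ref{lem:flat}). Second, for a single function,
the limiting hyperplanes along a sequence of points in one fiber contain, in
the limit, the direction of approach of that sequence
(Lemma~\ref{lem:secant}). Approaching along a stratum gives the Thom condition.
Approaching the origin gives transversality to small spheres.

Section~\ref{sec:prelim} lists the classical results we use, and
Section~\ref{sec:lem} proves the two lemmas. Sections~\ref{sec:strat} and
\ref{sec:fibr} deduce the two theorems, independently of each other.
Section~\ref{sec:comp} compares the argument with earlier ones and records the
sources of its ideas. Section~\ref{sec:ex}, which is not needed for the proofs,
shows that the vector fields cannot be omitted from Condition (i).

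\section{Preliminaries and References}\label{sec:prelim}

We work in the setting of Theorem~\ref{thm:strat}, which includes small
representatives of the germ in Theorem~\ref{thm:fibr}. In local coordinates we
write $\partial F=(\partial F/\partial x_0,\dots,\partial F/\partial x_n)$, and
$\xi\cdot v=\sum\xi_iv_i$ denotes the complex bilinear pairing.

\subsection{Analytic Sets and Cones}

\begin{defn}
The {\bf cone of limiting covectors} $\Lambda_F$ is the closure of
\[
\{(p,\lambda\,\partial F(p)) : p\in X\setminus\Sigma,\ \lambda\in\bC\}
\]
in the pullback of $T^*X'$ to $X$. Its fiber over $p$ is written
$\Lambda_F(p)$. Taking $u=0$ defines $\Lambda_f$ for a single function $f$.
\end{defn}

This is the relative conormal space of $\Phi$ with the parameter directions
left out. It contains the zero section, since $\Sigma$ is nowhere dense. Both
$\Lambda_F$ and its projectivization $\bP\Lambda_F$ are analytic, because each
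is the closure of a difference of analytic sets,
$\{\xi\wedge\partial F=0\}\setminus\{\partial F=0\}$. For this and other basic
properties of analytic sets, see \cite{Chi}.

The next two results are needed only for Theorem~\ref{thm:strat}.

\begin{prop}[Remmert; see {\cite[\S5]{Chi}}]\label{prop:remmert}
The image of an irreducible analytic set $W$ under a proper holomorphic map is
analytic. Its dimension is the generic rank of the map on $W_\reg$.
\end{prop}

\begin{prop}[{\cite[Theorem IV.9]{Fri}}]\label{prop:frisch}
The points at which a morphism of complex-analytic spaces is not flat form a
closed analytic set.
\end{prop}

In the normal cone this set is invariant under scaling. Hence, as observed in
\cite{Hof}, $N$ is its intersection with the zero section and is a closed
analytic subset of $X$.

\subsection{Arcs, Stratifications and Fibrations}

Our main tool is the Curve Selection Lemma.

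\begin{lemm}[{\cite[\S3]{Mil}, \cite[Proposition 3.9]{Hir73}}]
If $A\subseteq\bR^k$ is semianalytic near a point $a\in\bar A$, then there is a
real-analytic arc $\alpha:[0,1)\to\bR^k$ with $\alpha(0)=a$ and $\alpha(r)\in
A$ for $r>0$.
\end{lemm}

At a point outside $\Sigma$, the fiber of $\Phi$ has tangent space
$\ker\partial F\times0$. The limits of these spaces at $p$ are the spaces
$\ker\eta\times0$ with $0\ne\eta\in\Lambda_F(p)$. Thus a stratum
$S\subseteq\Sigma$ satisfies the {\bf Thom $(a_\Phi)$ condition} with respect
to $X\setminus\Sigma$ precisely when $\Phi|_S$ has constant rank and, for every
$p\in S$,
\begin{equation}\label{eq:thom}
\eta\cdot v=0\quad\text{whenever }\eta\in\Lambda_F(p)\text{ and }
(v,0)\in\ker d(\Phi|_S)_p .
\end{equation}
The Whitney conditions will come from their usual source.

\begin{prop}[{\cite[\S19]{Whi}}]\label{prop:whitney}
If $Z\subsetneq Y$ are irreducible analytic subsets of a complex manifold, then
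$Y_\reg$ satisfies Whitney's conditions $(a)$ and $(b)$ along the complement of
a proper analytic subset of $Z$.
\end{prop}

Local triviality will come from Ehresmann's theorem.

\begin{prop}[see {\cite[\S3]{Lam}}]\label{prop:ehr}
Let $M$ be a smooth manifold with boundary. A proper submersion from $M$ to a
manifold, whose restriction to the boundary is also a submersion, is a smooth
locally trivial fibration. So is its restriction to the interior of $M$.
\end{prop}

\section{Lemmas on Limiting Covectors}\label{sec:lem}

\subsection{Flatness and Relations}

A {\bf relation of degree $d$} for a function $f$ at a point $a$ is a
homogeneous polynomial $P(x,\xi)$ of degree $d$ in $\xi$, with coefficients
holomorphic near $a$, such that $P(x,\partial f(x))\equiv0$. For example, a
vector field with $Vf\equiv0$ gives the relation $\xi\cdot V(x)$ of degree one.

\begin{lemm}\label{lem:flat}
Let $p=(a,b)\in X$, $f=F(\cdot,b)$ and $\cO=\cO_{X,p}$.
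\begin{enumerate}[label=(\alph*)]
\item If $\cO/J^d$ is flat over $\cO_{\bC^u,b}$, then $P(a,\eta)=0$ for every
relation $P$ of degree $d$ for $f$ at $a$ and every $\eta\in\Lambda_F(p)$.
\item If $p\notin N$, then $\Lambda_F(p)=\Lambda_f(a)$.
\end{enumerate}
\end{lemm}

\begin{pf}
(a) Let $\fm$ be the maximal ideal of $\cO_{\bC^u,b}$. By flatness of
$\cO/J^d$, the inclusion $J^d\to\cO$ stays injective modulo $\fm$. That is,
$J^d\cap\fm\cO=\fm J^d$. The function $P(x,\partial F(x,t))$ lies in $J^d$ and
vanishes for $t=b$, so it lies in $\fm J^d$. Hence, near $p$,
\[
|P(x,\partial F(x,t))|\le C\,|t-b|\,|\partial F(x,t)|^d .
\]
By homogeneity and continuity, $|P(x,\xi)|\le C|t-b||\xi|^d$ for all
$\xi\in\Lambda_F(x,t)$. Now put $(x,t)=p$.

(b) The claim is clear if $p\notin\Sigma$. Otherwise, the local ring of the
normal cone at its vertex over $p$ is flat over $\cO_{\bC^u,b}$. Each stalk
$J^k/J^{k+1}$ is a direct summand of this ring, by Taylor expansion along the
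fibers, and so is flat. Extensions of flat modules are flat, so every $\cO/J^d$
is flat and (a) applies in all degrees.

Let $G_1,\dots,G_s$ be holomorphic equations for $\Lambda_f$ near $(a,0)$, and
expand $G_j=\sum_dP_{j,d}$ with $P_{j,d}$ homogeneous of degree $d$ in $\xi$.
Since $G_j(x,\lambda\,\partial f(x))=0$ for all small $\lambda$, every
$P_{j,d}$ is a relation. By (a), every small $\eta\in\Lambda_F(p)$ satisfies
$G_j(a,\eta)=0$ for all $j$, and so lies in $\Lambda_f(a)$. Both sets are
cones, so $\Lambda_F(p)\subseteq\Lambda_f(a)$. The reverse inclusion holds by
definition.
\end{pf}

\subsection{Secants}

The second lemma involves no parameters and no flatness.

\begin{lemm}\label{lem:secant}
Let $f$ be a non-constant holomorphic germ at $a\in\bC^{n+1}$. Let
$(x_k,\xi_k)\in\Lambda_f$ be a sequence with $x_k\ne a$ and $f(x_k)=f(a)$, and
suppose that
\[
(x_k,\xi_k)\to(a,\eta),\qquad \frac{x_k-a}{|x_k-a|}\to v .
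\]
Then $\eta\cdot v=0$.
\end{lemm}

\begin{pf}
We may assume $a=0$ and $f(0)=0$. Let $x(r)$ be a real-analytic arc starting at
any zero of $f$, and put $g(r)=f(x(r))$. Then $g(r)$ and $rg'(r)$ vanish to the
same order at $0$, so
\begin{equation}\label{eq:arc}
|f(x(r))|\asymp r\,|\partial f(x(r))\cdot x'(r)| ,
\end{equation}
where $\asymp$ means that each side is at most a constant times the other as
$r\to0$.

It follows that $h=|f|/|\partial f|$, defined where $\partial f\ne0$, tends to
$0$ at every zero of $f$. Otherwise curve selection would give an arc starting
at that zero on which $h$ exceeds a positive constant, whereas \eqref{eq:arc}
gives $h(x(r))=O(r)$.

Now suppose that $|\eta\cdot v|>c>0$, and consider the semianalytic set
\[
A=\{(x,\xi) : \partial f(x)\ne0,\ \ \xi\wedge\partial f(x)=0,\ \
h(x)<|x|^2,\ \ |\eta\cdot x|>c|x|\}.
\]
Fix a large $k$. By definition of $\Lambda_f$, the point $(x_k,\xi_k)$ is a
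limit of points satisfying the first two conditions. These points eventually
satisfy the last two as well, because $h$ tends to $0$ at $x_k\ne0$ and
$|\eta\cdot x_k|>c|x_k|$. Thus $(x_k,\xi_k)\in\bar A$, and therefore
$(0,\eta)\in\bar A$.

Select an arc $(x(r),\xi(r))$ in $A$ starting at $(0,\eta)$, and write
$x(r)=r^mw+O(r^{m+1})$ with $m\ge1$ and $w\ne0$. The last condition gives
$\eta\cdot w\ne0$. Since $\xi(r)$ is proportional to $\partial f(x(r))$ and
tends to $\eta\ne0$, we obtain from \eqref{eq:arc} that
\[
h(x(r))\asymp r\,|\xi(r)\cdot x'(r)|\asymp r^m .
\]
This contradicts $h(x(r))<|x(r)|^2\asymp r^{2m}$.
\end{pf}

\section{Proof of the Stratification Theorem}\label{sec:strat}

To prove Theorem~\ref{thm:strat}, we show that the Thom condition holds
generically outside $N$ and then run Whitney's construction.

\begin{pf}
\emph{Step 1. Every irreducible closed analytic set $Z\subseteq\Sigma$ has a
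proper analytic subset $Z'$ such that $S=Z\setminus Z'$ is a manifold,
$\Phi|_S$ has constant rank, and \eqref{eq:thom} holds for all $p\in
S\setminus N$.}

The projection $\rho:\bP\Lambda_F\to X$ is proper. By
Proposition~\ref{prop:remmert}, the images of the irreducible components of
$\rho^{-1}(Z)$ form a locally finite family of analytic sets. Let $Z'$ be the
union of those images which differ from $Z$, together with the set where $Z$ is
singular or $\Phi|_Z$ has less than its generic rank.

It remains to consider a component $W$ with $\rho(W)=Z$, and to show that
$\eta$ annihilates $\ker d(\Phi|_S)_p$ for every $(p,[\eta])\in W$ over
$S\setminus N$. These kernels form a vector bundle on $S$, so by continuity a
dense set of such points will do. By Proposition~\ref{prop:remmert} we may
therefore assume that $W$ is smooth and $\rho:W\to Z$ is a submersion at
$(p,[\eta])$.

Write $p=(a,b)$ and $f=F(\cdot,b)$, and let $(v,0)$ be a unit vector in the
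kernel. It is tangent to the fiber of $\Phi|_S$ through $p$, which is a
manifold. That fiber thus contains points $p_k=(x_k,b)\notin N$ tending to $p$
with $(x_k-a)/|x_k-a|\to v$. Lifting them through the submersion gives
$\xi_k\in\Lambda_F(p_k)$ with $\xi_k\to\eta$. By Lemma~\ref{lem:flat}(b),
$(x_k,\xi_k)\in\Lambda_f$. As $f(x_k)=f(a)$, Lemma~\ref{lem:secant} gives
$\eta\cdot v=0$.

\emph{Step 2. Descending induction.} We may assume $X$ connected. Take
$X\setminus\Sigma$ as the first stratum. Suppose that the part of $X$ not yet
stratified is a closed analytic set $X_m\subseteq\Sigma$ of dimension $m$. For
each $m$-dimensional irreducible component $Z$ of $X_m$, take $Z'$ from Step 1
and enlarge it so that:
\begin{itemize}
\item $Z'\supseteq Z\cap Y$ whenever $Y$ is $N$, a component of $X_m$, or the
closure of an earlier stratum, and $Y$ does not contain $Z$;
\item every earlier stratum satisfies Whitney's conditions along
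$Z\setminus Z'$.
\end{itemize}
By Proposition~\ref{prop:whitney} and local finiteness, $Z'$ can be kept a
proper analytic subset of $Z$. Declare the sets $Z\setminus Z'$ to be strata.
What remains of $X_m$ is closed analytic of smaller dimension, so the process
terminates.

The first requirement makes the strata disjoint, gives the frontier condition,
and makes $N$ a union of strata. The second gives the Whitney conditions.
Step~1 gives the Thom condition on the strata outside $N$, since its conclusion
passes to open subsets of $S$.
\end{pf}

\section{Proof of the Fibration Theorem}\label{sec:fibr}

We now prove Theorem~\ref{thm:fibr} directly from the two lemmas. The complex
tangent hyperplane to $S_{|x|}$ at $x$ is the kernel of the covector $\bar x$,
so the task is to keep this covector out of $\Lambda_F$.

\begin{pf}
\emph{Step 1. For every zero $a\ne0$ of $f$ near the origin,
$\bar a\notin\Lambda_F(a,0)$.}

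First, $\bar a\notin\Lambda_f(a)$ for all such $a$. Otherwise there would be
nonzero $x_k\to0$ with $f(x_k)=0$ and $\bar x_k/|x_k|\in\Lambda_f(x_k)$. Along
a subsequence, $x_k/|x_k|$ tends to a unit vector $v$, and
Lemma~\ref{lem:secant} gives the absurdity $\bar v\cdot v=0$.

If $(a,0)\notin N$, the claim now follows from Lemma~\ref{lem:flat}(b). If
$(a,0)\in N$, then $a$ is a critical point and Condition (i) is the one
assumed. The relation $\xi\cdot V(x)$ does not vanish at $(a,\bar a)$, since
$V(a)$ is not tangent to the sphere. The claim follows from
Lemma~\ref{lem:flat}(a) with $d=1$.

\emph{Step 2. For small $\varepsilon$ and $\gamma$, $\Phi$ maps
$\Sigma\cap(\bar B_\varepsilon\times B_\gamma)$ into $\bar\Delta$.}

Split the set $\Sigma$ into the finitely many manifolds $\Sigma_\reg$,
$(\Sigma_\sing)_\reg$, and so on. Near the origin, the restrictions of $|x|^2$
to them have no critical points with $x\ne0$. Indeed, such points form a
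semianalytic set in each manifold, and along an arc in that set starting at the
origin, $|x|^2$ would be constant and hence zero. So every point of
$\Sigma\cap(S_\varepsilon\times B_\gamma)$ is a limit of points of
$\Sigma\cap(B_\varepsilon\times B_\gamma)$, and the claim follows.

\emph{Step 3. Conclusion.} Fix $\varepsilon,\Gamma>0$ so small that Steps 1 and
2 apply on a neighborhood of $\bar B_\varepsilon\times\bar B_\Gamma$. The set
\[
K=\{(x,t)\in S_\varepsilon\times\bar B_\Gamma : \bar x\in\Lambda_F(x,t)\}
\]
is compact, and $0\notin\Phi(K)$ by Step 1. Take any $\delta>0$ and
$0<\gamma<\Gamma$ for which $D_\delta\times B_\gamma$ misses $\Phi(K)$. The map
\[
\Phi:(\bar B_\varepsilon\times B_\gamma)\cap\Phi^{-1}(\Omega)\to\Omega
\]
is proper, and it is a submersion by Step 2. A boundary point $(x,t)$ of its
domain lies in neither $\Sigma$ nor $K$, so $\partial F(x,t)$ and $\bar x$ are
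linearly independent. Hence $d\Phi$ is already surjective on
$\ker\bar x\times\bC^u$, which is tangent to the boundary.
Proposition~\ref{prop:ehr} completes the proof.
\end{pf}

\section{Comparison with Existing Techniques}\label{sec:comp}

The only earlier proof of these theorems that we know of is in \cite{Hof}. It
describes the relative conormal space by a sheaf of graded algebras, and uses a
spectral sequence to show that this space commutes with specialization. It then
stratifies the projection of the projectivized conormal space by a theorem of
Hironaka \cite{Hir77} and applies Thom's first isotopy lemma. The Thom
condition comes from the theorem of Brian\c{c}on, Maisonobe and Merle
\cite{BMM} that the part of the conormal space over a fiber is the
characteristic variety of a holonomic $D$-module, and hence Lagrangian. Case
(ii) of the fibration theorem is deduced from the stratification theorem, with
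a second use of the isotopy lemma.

Lemma~\ref{lem:flat} replaces the algebraic part of that proof. The idea that
flatness controls the specialization of limiting covectors is Hof's, and part
(b) is the set-theoretic content of \cite[Lemma 3.6]{Hof}. Hof also proves the
flatness of the quotients $\cO/J^d$ and links it to relations of degree $d$
\cite[Lemmas 3.1 and 3.4]{Hof}, but uses relations only for $d=1$. The
inequality in part (a) puts all degrees to use, and it treats Conditions (i)
and (ii) by one mechanism.

Lemma~\ref{lem:secant} replaces the Lagrangian property. It is a relative form
of Whitney's lemma on limits of secants and tangents \cite[\S22]{Whi}. The
analogous property of sets is known in variational analysis as semismoothness
(see \cite[\S2]{GO}). We do not claim the statement as new, since it can also
be extracted from the theory of Thom stratifications of functions. That theory
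rests on modifications and conormal geometry \cite{Hir77,HMS}, or on the
{\L}ojasiewicz inequality together with a Whitney stratification of an
auxiliary hypersurface \cite{HL}. Our point is that the lemma has a direct
proof, and that in this form it applies at once to both strata and spheres.
Comparing orders along arcs is Milnor's technique \cite{Mil}, and the fact that
$h\to0$ is a weak form of the {\L}ojasiewicz inequality.

The remaining steps follow familiar patterns. Lifting tangent directions to the
conormal space, as in Section~\ref{sec:strat}, is done in \cite{BMM,Hof}. The
passage from transversality at the boundary to a fibration is as in
\cite{Mil,Le}, and the transversality property itself is essentially the {\bf
tameness} of \cite{JST,CJT}.

\section{An Example}\label{sec:ex}

In \cite[\S9]{Hof} it is left open whether flatness of $\Sigma$ alone implies
the conclusion of Theorem~\ref{thm:fibr}. It does not. We use the cone over a
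family of plane curves whose Tjurina number is constant but whose Milnor number
is not, coming from the classical deformation of $T_{2,4,5}$ to $X_9$.

\begin{examp}
Let $q_t=x^4+x^2y^2+ty^4$ and $F=f_t=zq_t+y^5$, with $t$ small. The critical
set of each $f_t$ is the $z$-axis, and $\Delta=0\times B_\gamma$.

We first show that $\Sigma$ is flat, even at the origin. Put $g=q_t+y^5$. In
the chart $z=1$, the projective scheme defined by the Jacobian ideal $J_t$ of
$f_t$ has ideal $(g,g_x,g_y)$. We have
\begin{gather*}
g_x=4x^3+2xy^2,\qquad g_y=2x^2y+4ty^3+5y^4,\\
xg_x+yg_y-4g=y^5,\qquad yg_x-2xg_y=2xy^3(1-4t-5y).
\end{gather*}
Hence the quotient algebra is spanned by $1,x,y,x^2,xy,y^2,x^2y,xy^2,y^3$. For
$t\ne0$ the cubic initial forms of $g_x$ and $g_y$ are coprime. Locally the
ideal $(g_x,g_y)$ then has colength $9$ and contains $(x,y)^5$, hence also $g$.
So the nine monomials form a basis for $t\ne0$, and by semicontinuity for $t=0$
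as well. Thus $R=\bC[x,y,z]$ modulo the saturation $J_t^{\mathrm{sat}}$ has
Hilbert function $1,3,6,9,9,\dots$ for every small $t$.

The quartics $F_y$ and $F_z$ are coprime, so they generate a saturated complete
intersection ideal $I_t$. The Hilbert function of the linked ideal
$(I_t:F_x)=(I_t:J_t^{\mathrm{sat}})$ is determined by those of $I_t$ and
$J_t^{\mathrm{sat}}$ \cite{DGO}. The exact sequence
\[
0\to\bigl(R/(I_t:F_x)\bigr)(-4)\to R/I_t\to R/J_t\to0
\]
now shows that the Hilbert function of $R/J_t$ is independent of $t$. Every
graded piece of $\bC\{t\}[x,y,z]/J$ is therefore free over $\bC\{t\}$, and
$\Sigma$ is flat.

By homogeneity, $B_\varepsilon\cap f_t^{-1}(c)$ is diffeomorphic to
$f_t^{-1}(1)$ when $c\ne0$ is small enough in terms of $\varepsilon$ and $t$.
The surface $f_t^{-1}(1)$ is the disjoint union of a copy of
$\{q_t\ne0\}\subset\bC^2$, which has Euler characteristic $0$, and one affine
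line for each solution of $q_t=0$, $y^5=1$. Its Euler characteristic is
therefore $15$ for $t=0$ and $20$ for $t\ne0$. Since
$\Omega=(D_\delta\setminus0)\times B_\gamma$ is connected, the conclusion of
Theorem~\ref{thm:fibr} fails for every choice of radii.
\end{examp}

\section{Bibliography}

\begingroup
\renewcommand{\section}[2]{}
\endgroup
\end{document}
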